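# Myopic Link Formation in the Connections Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask whether myopic players reach a stable network in the connections model, where every link costs $c$ and a player at distance $d$ is worth $\delta^d$. Stable networks always exist, but convergence to them is guaranteed only below a sharp cost threshold. When links require mutual consent, the threshold is $\delta-\delta^3$. Above it, every large society has a closed cycle of six networks, and if $c<\delta$ this cycle can be reached from the empty network. When links are formed unilaterally and benefits flow both ways, the threshold is $\delta-\delta^2$, whether players revise sequentially or simultaneously. Hence, at any positive linking cost, an arbitrarily small amount of decay can keep a large society of identical players from settling down.

&nbsp;

Social and economic networks are built gradually, as people add the connections that look worthwhile and drop those that do not. A standard justification for studying stable networks is that this adjustment eventually comes to rest. The benchmark setting is the connections model, in which links are costly and the value of a contact decays with distance. Jackson and Wolinsky (1996) study it when links require mutual consent, and Bala and Goyal (2000) when one player can form a link alone.

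What is known about adjustment in this model is incomplete. Jackson and Watts (2002) show that, under mutual consent, myopic play ends either at a pairwise stable network or in a *closed cycle*, a set of networks that it visits forever. Bala and Goyal (2000) prove that best-response dynamics converge for any number of players when there is no decay. With decay, their analysis covers special cases and otherwise relies on simulations. To our knowledge, it has remained open in both models whether convergence holds in general.

We answer this question negatively and find the cost thresholds at which convergence breaks down. Under mutual consent, play always converges if $c<\delta-\delta^3$. At every cost above this threshold, closed cycles exist in all sufficiently large societies. They do not require an artificial starting point: if the empty network is not itself stable, play that starts there enters such a cycle with positive probability.

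Under one-sided link formation, convergence fails sooner. It holds if $c<\delta-\delta^2$, when every direct link is worth its cost, and it fails in all large societies at every cost above this threshold.

The mechanism is free riding. A link gives access to a group of players, and it becomes unnecessary when another link gives access to the same group. If three links relieve one another in a circle, no combination of them is stable. The difficulty is that players are identical and may link to anyone, so nothing in the model tells a player which group to care about. We show that the rest of society can do so. We construct surrounding networks that keep prescribed pairs of players far apart, and whose members never want to change their own links.

The closest work on cycles is by Baumann and Stiller (2008) and Kawald and Lenzner (2013). The former describe the mutual-consent process in graph-theoretic terms and show that it can revisit a network. A cycle need not be closed, however, and only closed cycles prevent convergence. The latter study the game of Fabrikant et al. (2003), in which costs are linear in distance. They find best-response cycles there. They also show that equilibrium can be unreachable in several variants, including one in which some links are forbidden and a bilateral one. We work with the connections model itself and forbid no links.

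Other work asks which networks are selected. Watts (2001) studies whether myopic play from the empty network finds the efficient one. Feri (2007) and De Jaegher and Kamphorst (2015) study stochastic stability in the one-sided model. We ask whether, in the absence of mistakes, play settles at all.

Finally, our constructions use several known ingredients. The instability of odd cycles is familiar from the roommates problem (Gale and Shapley, 1962) and from public goods on directed networks (López-Pintado, 2013). Our first surrounding network modifies the affine-plane equilibrium of Albers et al. (2014). The second modifies the polarity graph of Erdős, Rényi and Sós (1966).

Section 1 describes the model. Sections 2 and 3 treat mutual consent and one-sided link formation. Section 4 discusses extensions and limitations, and Section 5 offers concluding remarks. Proofs are collected in the appendix.

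## 1. Model

There is a set $N$ of $n$ players. A network $G$ is an undirected graph on $N$, and $d(i,j)$ is the distance between $i$ and $j$ in $G$. Player $i$ obtains the benefit

$$b_i(G)=\sum_{j\ne i}\delta^{d(i,j)},$$

where $\delta\in(0,1)$ and $\delta^\infty=0$. Each link costs $c>0$.

Under *mutual consent*, both ends of a link pay $c$, so $i$'s payoff is $b_i(G)-c\deg(i)$. An *improving step* is one of the following:

- the addition of one link that benefits both ends, at least one strictly;
- the deletion of one link, to the strict benefit of one end.

A network is *pairwise stable* if it admits no improving step. In the *pairwise process*, one pair is drawn in each period from a fixed distribution with full support. Its link is added or deleted if this is an improving step. This is the process of Jackson and Watts (2002) without mistakes.

Under *one-sided link formation*, player $i$ chooses the set $s_i\subseteq N\setminus\{i\}$ of players to whom she sponsors links. The link $ij$ is present if $j\in s_i$ or $i\in s_j$, and $i$'s payoff is $b_i(G)-c|s_i|$. This is the two-way flow model with decay of Bala and Goyal (2000). A revising player draws uniformly from her best responses to the current profile. In the *sequential process*, one uniformly drawn player revises in each period. In the *simultaneous process*, which is Bala and Goyal's, each player revises independently with a fixed probability in $(0,1)$.

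We call a state *stable* if it is a pairwise stable network in the first model, or a Nash equilibrium in the second. Stable states always exist. In both models, the complete network is stable for $c\le\delta-\delta^2$, a star for $\delta-\delta^2\le c\le\delta$, and the empty network for $c\ge\delta$.

**Definition 1.** A process *converges* from an initial state if, with probability one, all states from some period onward are stable. A *trap* is a nonempty set of states that contains no stable state and that the process cannot leave. A *closed cycle* is a trap whose states can all be reached from one another.

This notion of convergence is weaker than absorption in a single state, which makes negative results stronger.

Say that $j$ is *remote* from $i$ if $d(i,j)\ge3$, and let

$$\gamma=c-(\delta-\delta^2),\qquad \beta=\delta^2-\delta^3 .$$

Here $\gamma$ is the net cost of linking to someone at distance two, and $\beta$ is the gain from bringing someone from distance three to distance two. Thus $c>\delta-\delta^2$ means $\gamma>0$, and $c>\delta-\delta^3$ means $\gamma>\beta$.

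**Lemma 1.**

*(i) Under mutual consent, let $ij\notin G$, and let $r$ be the number of players remote from $i$ among $j$ and her neighbors. Adding $ij$ changes $i$'s payoff by at least $\beta r-\gamma$. Equality holds if $i$ and $j$ lie in a common component of diameter at most three.*

*(ii) Under one-sided link formation, a best response never duplicates a link sponsored by someone else. Among strategies without duplicates, $i$'s best responses are those that minimize the* loss

$$L_i=\gamma|s_i|+\sum_{j\text{ remote from }i}\bigl(\delta^2-\delta^{d(i,j)}\bigr).$$

*Each term of the sum is at least $\beta$, with equality at distance three.*

## 2. Mutual consent

We begin with cheap links.

**Proposition 1.** *If $c<\delta-\delta^3$, then from every network some sequence of at most $2\binom n3+\binom n2$ improving steps leads to a pairwise stable network. Hence the pairwise process converges from every network.*

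This part is elementary, and it is close in spirit to the criteria of Baumann and Stiller (2008). Remote players always agree to link, and doing so creates no triangle. A link is deleted only if it lies in a triangle, so triangles can be used up. The next result shows that the cost restriction is sharp.

**Proposition 2.** *If $c>\delta-\delta^3$, then for all sufficiently large $n$ the pairwise process has a closed cycle of six networks.*

Only the three links $e_i=a_ia_{i+1}$ among three players $a_1,a_2,a_3$ ever change. Here and below, such indices are taken modulo three. Player $a_{i+1}$ always wants $e_i$. Player $a_i$ wants it only to reach a group $B_i$, which she can also reach through $e_{i-1}$. So $e_i$ is formed when $e_{i-1}$ is absent and deleted when $e_{i-1}$ is present. Recording which of the three links exist, the process follows

$$100\to101\to001\to011\to010\to110\to100. \tag{1}$$

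The threshold explains why nobody stops the cycle. A member of $B_i$ could link directly to $a_i$, but this would gain her at most $\delta-\delta^3$.

If $c\ge\delta$, a society that starts without links stays that way. Otherwise it can build the cycle for itself.

**Proposition 3.** *If $\delta-\delta^3<c<\delta$, then for all sufficiently large $n$ the pairwise process started at the empty network enters a closed cycle with positive probability.*

Players first link to very distant partners, which is profitable because $c<\delta$. Once they have enough neighbors, each remaining link of the construction gives both ends access to many remote players.

## 3. One-sided link formation

Holding the surrounding network in place is now harder. A player needs nobody's consent, and she can replace all of her links at once.

### A. Separating players

We call a group $K$ of players the *core*, and the other players *outsiders*. The next lemma shows that outsiders can keep any chosen pairs of core players apart.

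**Lemma 2.** *Let $c>\delta-\delta^2$, let $K$ be a finite set, and let $\Omega$ be any set of pairs in $K$. For all sufficiently large $n$, there are strategies for $n-|K|$ outsiders whose links form a network $G^0$ with the following properties.*

*(i) The pairs in $\Omega$ are at distance three, and all other pairs of players are at distance at most two.*

*(ii) No outsider is adjacent to more than two core players.*

*(iii) Every outsider's strategy is her unique best response whenever the core players sponsor at most four links to outsiders in total, none duplicating a link of $G^0$. Links within the core may be arbitrary.*

We call the pairs in $\Omega$ *separated*. By Lemma 1, a core player sponsors links only to reach those from whom she is separated. Identical players therefore behave as if they had different interests, and we are free to choose these interests.

### B. Costly links

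**Proposition 4.** *If $c>\delta-\delta^3$, then for all sufficiently large $n$ there are six profiles that form a closed cycle of both the sequential and the simultaneous process. At each of them, every player has a unique best response.*

The cycle is again (1). Player $a_i$ links to $a_{i+1}$ in order to reach a group $B_i$. If $a_{i-1}$ links to her, she reaches that group for free and withdraws her own link.

### C. Cheap links

This construction fails when $c\le\delta-\delta^3$, because members of $B_i$ are then willing to pay to reach $a_i$. Under mutual consent, such willingness leads to convergence. Here it does not.

**Proposition 5.** *If $\delta-\delta^2<c\le\delta-\delta^3$, then for all sufficiently large $n$:*

*(i) the sequential process has a trap;*

*(ii) from some initial profile, the simultaneous process almost surely visits profiles that are not Nash equilibria infinitely often.*

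Part (i) uses three teams. When the members of a team are remote from one another, any one of them is willing to connect the team. Her cheapest way of doing so also connects the next team, whose members then free ride.

Together, these results locate the threshold.

**Corollary 1.** *If $c<\delta-\delta^2$, the sequential and simultaneous processes converge from every profile, for every $n$. If $c>\delta-\delta^2$, then for all sufficiently large $n$ each of them fails to converge from some profile.*

## 4. Discussion

**Small decay.** Both thresholds tend to zero as $\delta\to1$. For any fixed $c>0$, all three processes therefore fail to converge in large societies once $\delta<1$ is close enough to one. In particular, no bound on decay extends Bala and Goyal's two-way convergence theorem to all population sizes.

**Other benefit functions.** Replace $\delta^d$ by a nonincreasing function $f$ with $f(1)>f(2)>f(3)$ and $f(\infty)=0$. Set $\gamma=c-f(1)+f(2)$ and $\beta=f(2)-f(3)$. The proofs are unchanged, provided that in Proposition 3 we assume $c<f(1)-f(D)$ for some finite $D$. Section 3 uses payoffs only through Lemma 1(ii), so it also covers $f(d)=-d$. Thus, in the game of Fabrikant et al. (2003), sequential best responses can be trapped at every link price above one when $n$ is large.

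**Limitations.** We make no claim at $c=\delta-\delta^3$ under mutual consent, or at $c=\delta-\delta^2$ under one-sided link formation. Proposition 5(ii) rules out convergence, but it does not rule out temporary visits to equilibria. We do not treat one-way flow of benefits, or the variant of the pairwise process in which players may cut other links while forming a new one (Watts, 2001). Our societies are large, and the probability in Proposition 3 may be very small.

## 5. Conclusions

In the connections model, the existence of stable networks does not ensure that myopic players find one. Convergence is guaranteed below $\delta-\delta^3$ under mutual consent and below $\delta-\delta^2$ under one-sided link formation. Above these thresholds it fails in every large society.

The failure requires no heterogeneity in tastes or costs. Network position alone gives players different needs, and these needs can sustain free riding in a circle. How often this happens from typical initial networks remains to be determined.

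## Appendix A. Proofs

**Proof of Lemma 1.** (i) Moving $j$ to distance one is worth at least $\delta-\delta^2$, plus $\beta$ if $j$ was remote. Each remote neighbor of $j$ moves to distance two, which is worth at least $\beta$. If all distances in the component are at most three, these amounts are exact and no other distance from $i$ changes.

(ii) A duplicate costs $c$ and changes no distance. Suppose $k$ players sponsor links to $i$. Without duplicates, her payoff is $(n-1)\delta^2+(\delta-\delta^2)k-L_i$. ∎

**Proof of Proposition 1.** If $\gamma\le0$, no deletion is improving, so every sequence of improving steps has length at most $\binom n2$.

Let $0<\gamma<\beta$, and suppose $G$ is not stable. If two players are remote, link them. This step is improving by Lemma 1, and it creates no triangle. If no two players are remote, no addition is improving, so deleting some link $ij$ is. By Lemma 1, $i$ and $j$ are not remote in $G-ij$, so this deletion destroys a triangle.

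In both cases, twice the number of triangles minus the number of links falls by at least one. This quantity lies between $-\binom n2$ and $2\binom n3$, which gives the bound. Stable networks are absorbing and the state space is finite, so convergence follows. ∎

**Proof of Proposition 2.** Here $\gamma>\beta$. Fix an integer $M>\gamma/\beta$.

**Step 1: The core.** Let $J$ be a finite graph with minimum degree at least $M+1$ and no cycle shorter than five, such as the incidence graph of a large projective plane. Call one of its vertices the root.

The core $K$ consists of $a_1,a_2,a_3$ and $6(M+1)$ disjoint copies of $J$. Divide the roots into groups $B_1,B_2,B_3,C_1,C_2,C_3$ of size $M+1$. Link each member of $B_i$ to $a_{i-1}$ and $a_{i+1}$, and each member of $C_i$ to $a_{i-1}$. Call the resulting graph $\Gamma$.

The set $\Omega$ of separated pairs consists of all pairs at distance exactly two in $\Gamma$, together with all pairs $\{a_i,b\}$ with $b\in B_i\cup C_i$.

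**Step 2: The surrounding network.** Take any prime $q>2^{|K|+1}+|K|+|\Omega|+M$. Place the $k$th core player at the point $(2^k,4^k)$ of the plane $\mathbb F_q^2$. The line through the $j$th and $k$th core players has slope $2^j+2^k$, so different pairs give different slopes. Let $\Theta$ be $\mathbb F_q$ without the slopes of the separated pairs.

The players are all $q^2$ points and all lines with slope in $\Theta$. From now on, "line" means one of these. Link each line to its points and to all lines parallel to it, and add the links of $\Gamma$.

Any number of additional players can be included. If $c>\delta$, leave them isolated. If $c\le\delta$, attach them as leaves to a fixed line $\ell_0$.

Let $G$ be this network together with any subset of $\{e_1,e_2,e_3\}$. It has the following properties.

- (a) Every line is within distance two of every point and every line. Indeed, each point lies on that line or on a parallel one, and nonparallel lines meet. Hence nobody in the main component is remote from $\ell_0$, and this component has diameter at most three.
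- (b) Two core players lie on a common line exactly when they are not separated. So the only core pairs that can be remote are $\{a_i,b\}$ with $b\in B_i\cup C_i$.
- (c) The members of $C_i$ are remote from $a_i$ exactly when $e_{i-1}$ is absent. The members of $B_i$ are remote from $a_i$ exactly when both $e_{i-1}$ and $e_i$ are absent.

**Step 3: No link other than $e_1,e_2,e_3$ is added.** A link to an isolated player is refused, since in that case $c>\delta$. Within the main component, Lemma 1 shows that $i$ refuses to link to $j$ whenever $r\le1$. Apply the first of the following cases that fits, naming the two ends accordingly.

1. If $j$ is a leaf, her only neighbor is $\ell_0$, so $r\le1$.
2. If $i=\ell_0$, then $r=0$.
3. If $i$ is another line, then $j$ and her neighbors are points and lines, so $r=0$.
4. If both are points and $j\notin K$, all neighbors of $j$ are lines, so $r\le1$.
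5. If both are in $K$ and $i\notin\{a_1,a_2,a_3\}$, the neighbors of $j$ are lines and core players. By (a) and (b), $r\le1$.

**Step 4: No link other than $e_1,e_2,e_3$ is deleted.** A leaf's link is worth at least $\delta\ge c$ to both ends.

For any other link $ij$, call $t\neq i$ a *witness* for $i$ if $t$ is not adjacent to $i$ and $j$ is their only common neighbor. Witnesses are remote from $i$ in $G-ij$. By Lemma 1, it therefore suffices to exhibit $M$ of them.

| Player $i$ | Player $j$ | Witnesses for $i$ |
|---|---|---|
| a point or a line | a line | the points of $j$ outside $K\cup\{i\}$ |
| a line | a point | the other lines through $j$ |
| in a copy of $J$ | in the same copy | the other neighbors of $j$ in that copy |
| $a_k$ | a root | the neighbors of $j$ in her copy |
| a root | $a_k$ | the members of $C_{k+1}\setminus\{i\}$ |

The first two rows hold because points outside $K$ are adjacent only to lines, two points lie on at most one line, and the only common neighbor of two nonparallel lines is their intersection.

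In the last three rows, $i$ and $t$ are at distance two in $\Gamma$, so they lie on no common line. They have no second common neighbor in $K$ either. This is because $J$ has no four-cycle, only the root of a copy has core neighbors outside that copy, and members of $C_{k+1}$ have $a_k$ as their only such neighbor.

Each row lists at least $M$ players.

**Step 5: The cycle.** Apply Lemma 1 to $e_i$ in the network without it. For $a_{i+1}$, the members of $C_{i+1}$ are remote and adjacent to $a_i$, so she strictly gains from $e_i$. For $a_i$, properties (a)–(c) give $r=M+1$ if $e_{i-1}$ is absent and $r=0$ otherwise. She strictly gains in the first case and strictly loses in the second.

Each network in (1) therefore admits exactly one improving step, which leads to the next. ∎

**Proof of Proposition 3.** Fix $D\ge3$ with $\delta-\delta^D>c$. We use the construction above with $q$ large.

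We first need a bipartite graph $\Lambda$ between two copies of $\mathbb F_q$, with no cycle of length at most $D$ and with minimum degree greater than $M+|K|+|\Omega|$. It exists by the deletion method of Erdős (1959). Include each edge independently with probability $q^{\varepsilon-1}$, where $\varepsilon=1/(4D)$. By the Chernoff bound, all degrees exceed $q^\varepsilon/2$ with probability tending to one. Two intersecting cycles of length at most $D$ span $v\le2D$ vertices and at least $v+1$ edges. The expected number of such subgraphs is $O(q^{\varepsilon(2D+1)-1})$, which tends to zero. So some outcome has large degrees and vertex-disjoint short cycles. Delete one edge from each of these cycles.

Let $G_1$ link the point $(x,y)$ to the line through it with slope $\theta\in\Theta$ whenever $x\theta$ is an edge of $\Lambda$. Every point and every line has more than $M+|K|$ neighbors in $G_1$. Map each point to its first coordinate and each line to its slope. This map sends links of $G_1$ to edges of $\Lambda$ and is injective on each neighborhood. A cycle of $G_1$ thus maps to a closed walk without backtracking, so $G_1$ has no cycle of length at most $D$.

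We now add links in four stages.

**Stage 1.** Add the links of $G_1$ in any order. Each joins two players at distance at least $D$, so both gain at least $\delta-\delta^D-c>0$.

**Stage 2.** Add the links of $\Gamma$ in any order. When $ij$ is added, at least $M$ of the lines adjacent to $j$ in $G_1$ contain no other core player. At this stage lines are adjacent only to their own points, so these lines are remote from $i$. By Lemma 1, $i$ strictly gains. The same argument applies to $j$.

**Stage 3.** Add the remaining point–line and line–line links in any order. When $ij$ is added, every neighbor of $j$ in $G_1$ that lies outside $K$ is a witness for $i$ from the first two rows of the table. There are at least $M$ of them. They are remote from $i$ in $G-ij$, and hence in the current network, which is a subgraph of it. So $i$ strictly gains, and likewise $j$.

**Stage 4.** Attach the leaves, which benefits both ends because $c<\delta$. Then add $e_1$.

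We have reached a network in (1) by finitely many improving steps, and the process follows these steps with positive probability. ∎

**Proof of Lemma 2.** Consider the projective plane over $\mathbb F_q$, where $q$ is a large odd prime. Write $x\perp y$ if $x_0y_0+x_1y_1+x_2y_2=0$. We use the following standard facts.

- The sets $x^\perp$ are exactly the lines, and each has $q+1$ points.
- Two distinct points $x,y$ are both orthogonal to exactly one point, denoted $x\wedge y$.
- There are $q+1$ self-orthogonal points, and each line contains at most two of them.

**Step 1: Special points.** Give each core player three *primary* points, all distinct, such that:

- (P1) no primary point is orthogonal to itself or to another primary point;
- (P2) no three primary points are collinear;
- (P3) the lines through three disjoint pairs of primary points never have a common point.

These points can be chosen one at a time. Each new point must avoid the self-orthogonal points and a number of lines that is bounded independently of $q$. For (P3), these are the lines joining an earlier point to the intersection of the lines through two disjoint pairs of other earlier points.

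Call $z\wedge z'$ *secondary* if $z$ and $z'$ are primary points of the two members of a separated pair. There are at most $R=3|K|+9|\Omega|$ primary and secondary points. Fix an integer $h>2R+9+\gamma/\beta$. For large $q$ we can successively choose:

1. a point $o$ that is not primary, secondary or self-orthogonal, and is orthogonal to no primary or secondary point;
2. a point $\xi\in o^\perp$ that is not self-orthogonal and is orthogonal to no primary or secondary point;
3. a further $h-1$ points of $o^\perp$, none orthogonal to $\xi$ or to a primary point.

Let $Q$ consist of these $h$ points of $o^\perp$. The set $Z$ of *special* points consists of the primary points, the secondary points and $Q$. All other points, including $o$, are *ordinary*. By construction, every point orthogonal to $\xi$ is ordinary, and every special point orthogonal to a primary point is secondary.

**Step 2: The network.** Each core player holds her three primary points. One outsider $\omega$ holds all other special points. Every other outsider holds one ordinary point. Each ordinary point has one holder, except that $o$ may have any positive number of holders. This accommodates every $n\ge q^2+q+1$.

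Two players are linked in $G^0$ if they hold orthogonal points and at least one of them holds an ordinary point. Links are sponsored as follows.

- A link to $K\cup\{\omega\}$ is sponsored by its other end.
- A link at a holder of $o$ is sponsored by that holder.
- The remaining links form a graph of maximum degree at most $q+1$. Using a balanced orientation, assign them so that nobody sponsors more than $(q+1)/2$.

Part (ii) follows from (P2). A holder of $o$ sponsors $q+2-h$ links, and any other outsider sponsors at most $(q+1)/2+3$.

**Step 3: Distances.** Let $p$ be ordinary and $x\ne p$. If $x$ or $x\wedge p$ is ordinary, a holder of $x\wedge p$ is adjacent or equal to every holder of $x$ and of $p$. So holders of distinct ordinary points are within distance two. Taking $x=\xi$ shows that each of them is within distance two of $\omega$. Two holders of $o$ have $\omega$ as a common neighbor.

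Now let a core player hold $z_1,z_2,z_3$. We claim that some $z_k\wedge p$ is ordinary. Otherwise all three are secondary. By (P2), the line through $p$ and $z_k$ then contains a primary point $y_k$ of another player. If $y_k=y_l$ with $k\neq l$, then $z_k,z_l,y_k$ are collinear, contrary to (P2). So the three pairs $\{z_k,y_k\}$ are disjoint and their lines meet at $p$, contrary to (P3). Hence the holders of ordinary points are within distance two of everyone.

Two members of $K\cup\{\omega\}$ are never adjacent. They have a common neighbor exactly when they hold points $x,x'$ with $x\wedge x'$ ordinary. This fails for separated pairs by construction. It holds for other core pairs by (P2), and for pairs containing $\omega$ by the choice of $\xi$.

Finally, every core player has a neighbor who holds an ordinary point, so separated pairs are at distance three. This proves (i).

**Step 4: Best responses.** Player $\omega$ has zero loss, and any link would make her loss positive.

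Let $i$ hold an ordinary point $p$. Her prescribed strategy has loss $\gamma|s_i|$. Consider another strategy, which drops $m$ links and adds links to a set $A$ of players. If $|A|>m$, her loss rises. So assume $|A|\le m$ and $1\le m\le|s_i|$.

For each dropped player, choose a point $w\perp p$ that she holds. Then $w\notin\{p,o\}$, so $w$ has only one holder, and this holder is no longer adjacent to $i$. Let $T_w$ be the set of ordinary points of $w^\perp\setminus\{p\}$ that are orthogonal to none of the following:

- the point $p$;
- the special points outside $p^\perp$;
- the ordinary points held by members of $A$.

Each listed point differs from $w$, so it excludes at most one point of $w^\perp$. Therefore

$$|T_w|\ge q-1-|Z\cap w^\perp|-|Z\setminus p^\perp|-|A|. \tag{A-1}$$

The sets $T_w$ are disjoint, because the lines $w^\perp$ meet only at $p$. Choose one holder for each of their points. Discard those who belong to $A$ or receive a link from the core. At most $|A|+4\le5m$ are discarded.

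Every remaining player $j$, say with point $t\in T_w$, is now remote from $i$. Indeed, her links are those of $G^0$, and she is not adjacent to $i$. Suppose they had a common neighbor, who would hold a point $x\perp t$. If $x$ is special, then $x\perp p$ by the definition of $T_w$. If $x$ is ordinary, this neighbor is not in $A$, so she is adjacent to $i$ in $G^0$, and again $x\perp p$. In both cases $x=p\wedge t=w$, whose holder is not adjacent to $i$. This is a contradiction.

Hence at least $\sum_w(|T_w|-5)$ players are remote from $i$. We check that $|T_w|-5>\gamma/\beta$.

- If $p\ne o$, this follows from (A-1) for large $q$, since $|A|\le(q+1)/2+3$ and $|Z|\le R+h$.
- If $p=o$, then $|Z\cap w^\perp|\le R+1$, $|Z\setminus p^\perp|\le R$ and $|A|\le q+2-h$. So $|T_w|-5\ge h-2R-9>\gamma/\beta$.

Remote players thus add more than $\gamma m$ to the loss, while the dropped links save at most $\gamma m$. This proves (iii). ∎

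For the remaining proofs we need a way to fix links inside the core. Outsiders always play as in Lemma 2. Fix an integer $M>21+3\gamma/\beta$.

Some core players are designated *leaders*. For each leader $y$, we add to the core a set $H_y$ of $M$ new players, her *fans*. Each core player $x$ is assigned a set $F_x$ of at most two leaders. We set $F_x=\varnothing$ for leaders and $F_x=\{y\}$ for fans of $y$.

We include in $\Omega$ every pair $\{x,t\}$ with $t\in H_y\setminus\{x\}$ for some $y\in F_x$. These pairs are within distance two whenever every $x$ links to all of $F_x$. Each proof below specifies the further pairs in $\Omega$.

**Lemma A-1.** *Let $x\in K$. Suppose that every fan other than $x$ sponsors exactly the link to her leader, and that core players other than $x$ sponsor at most four links to fans. Under any strategy with $L_x\le3\gamma$, player $x$ is adjacent to every member of $F_x$.*

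*Proof.* Such a strategy has at most three links. Suppose $x$ is not adjacent to $y\in F_x$. At least $M-5$ members of $H_y\setminus\{x\}$ have no core neighbor apart from $y$ and possibly $x$. Each is separated from $x$. She is therefore remote unless $x$ sponsors a link to her or to an outsider adjacent to her. By Lemma 2(ii), one link serves at most two of these fans. So $L_x\ge\beta(M-11)>3\gamma$, a contradiction. ∎

**Proof of Proposition 4.** Here $\gamma>\beta$. The core consists of three leaders $a_1,a_2,a_3$, their fans, and three groups $B_1,B_2,B_3$ of $M$ players each. For $x\in B_i$, let $F_x=\{a_{i-1},a_{i+1}\}$. Choose a fan $f_i$ of $a_{i+1}$, and separate $a_i$ from every member of $B_i\cup\{f_i\}$.

Consider the profiles in which each $a_i$ plays $\varnothing$ or $\{a_{i+1}\}$ and every other core player $x$ plays $F_x$. By Lemma 2, the outsiders are playing unique best responses.

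Let $x$ be a core player who is not a leader. Her strategy leaves at most one player remote, so her loss is at most $2\gamma+\beta<3\gamma$. No leader sponsors a link to her. By Lemma A-1, every best response therefore contains $F_x$. Each further link adds $\gamma$ to her loss, while at most $\beta$ can be saved in total. So $F_x$ is her unique best response.

Only members of $B_i\cup\{f_i\}$ can be remote from $a_i$. There are two cases.

**Case 1:** $a_{i-1}$ links to $a_i$. Then $\varnothing$ leaves only $f_i$ remote and has loss $\beta<\gamma$. It is the unique best response.

**Case 2:** $a_{i-1}$ does not link to $a_i$. Then $\{a_{i+1}\}$ has loss $\gamma$. The empty strategy has loss $\beta(M+1)>\gamma$, and two or more links give a loss of at least $2\gamma$. Any other single link leaves someone remote: a link to $a_{i-1}$ misses $f_i$, and a link to anyone else serves at most two members of $B_i$. So $\{a_{i+1}\}$ is the unique best response.

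At each profile in (1), exactly one player is not best responding, and her revision leads to the next profile. ∎

**Proof of Proposition 5.** Here $0<\gamma\le\beta$.

**Part (i).** Take three teams $A_1,A_2,A_3$ of four players each. For $a\in A_i$, let $X_a=(A_i\cup A_{i+1})\setminus\{a\}$, which has seven members. Let $Y_a$ be a set of five new players. All team members and all members of the sets $Y_a$ are leaders, and we add their fans.

For each $a$ and each $(x,y)\in X_a\times Y_a$, add a group $B_{axy}$ of $M$ players, each assigned the leaders $\{x,y\}$. Separate $a$ from her three teammates and from all members of the groups $B_{axy}$.

Call $a$ *active* if she plays $X_a$. Let $\Sigma$ be the set of profiles in which:

- each team member $a$ plays $X_a$ or $Y_a$;
- each team has at most one active member;
- every other core player $v$ plays $F_v$.

Fix a profile in $\Sigma$. Outsiders are playing unique best responses. For a core player $v$ outside the teams, $F_v$ leaves nobody remote, because each $a$ is adjacent to $x$ or $y$ for every $(x,y)\in X_a\times Y_a$. No member of $F_v$ sponsors a link to $v$. By Lemma A-1, $F_v$ is her unique best response.

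Now let $a\in A_i$. By linking to those members of $X_a$ who do not link to her, she leaves nobody remote and has loss at most $7\gamma$. A best response therefore has at most seven links.

If she were adjacent to neither $x\in X_a$ nor $y\in Y_a$, at least $M-14>7$ members of $B_{axy}$ would be remote, and her loss would exceed $7\gamma$. So a best response makes her adjacent to all of $X_a$ or to all of $Y_a$. The only member of $X_a\cup Y_a$ who can be sponsoring a link to her is an active teammate.

**Case 1:** Some member of $(A_{i-1}\cup A_i)\setminus\{a\}$ is active. That player is adjacent or equal to every member of $A_i$. So $Y_a$ leaves nobody remote and has loss $5\gamma$. Being adjacent to all of $X_a$ requires at least six links. Hence $Y_a$ is the unique best response.

**Case 2:** No such player is active. Apart from links sponsored by $a$, the members of $A_i$ are then pairwise nonadjacent and have no common neighbors. Moreover, no member of $Y_a$ is adjacent to a teammate of $a$. Under a strategy containing $Y_a$, each of her three teammates therefore either requires a separate further link or stays remote. The loss is at least $8\gamma$. Hence $X_a$ is the unique best response.

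A player becomes active only when no teammate is active, so the sequential process cannot leave $\Sigma$. At a Nash equilibrium in $\Sigma$, team $A_i$ would have an active member exactly when $A_{i-1}$ has none. This is impossible with three teams, so $\Sigma$ is a trap.

**Part (ii).** The core consists of four players $a,a',b,b'$ and the fans of the leaders $a'$ and $b'$. Let $F_a=\{a'\}$ and $F_b=\{b'\}$. Call $a,a'$ *mates*, and likewise $b,b'$. Separate the pairs $\{a,b\}$ and $\{a',b'\}$, whose members we call *partners*.

Let $\Sigma'$ be the set of profiles in which fans link only to their leaders, and each of the four players $x$ plays $F_x$ plus at most one extra link. An extra link may not duplicate a link of $G^0$ or a link prescribed by some $F_v$.

At any profile in $\Sigma'$, outsiders and fans are playing unique best responses, by Lemmas 2 and A-1. Each of the four players $x$ can secure a loss of at most $\gamma|F_x|+\gamma$ by linking to her partner if necessary. By Lemma A-1, her best responses contain $F_x$, and hence have at most one extra link. So the simultaneous process cannot leave $\Sigma'$.

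Call $x$ *needy* if playing $F_x$ alone would leave her partner remote. If she is not needy, $F_x$ is her unique best response. If she is needy, an extra link to her partner is a best response, and so is an extra link to her partner's mate, because $\gamma\le\beta$.

Suppose that from some profile in $\Sigma'$ every reachable profile, including the initial one, is a Nash equilibrium. Someone is needy at the initial profile. Otherwise there would be no extra links, and then all four players would be needy. Let $x$ be needy, let $y$ be her partner, and let $x',y'$ be their respective mates. Consider three successive revisions, each of which has positive probability.

1. Player $x$ directs her extra link to $y'$. Both pairs of partners are now within distance two, so none of $y,x',y'$ is needy. Since the profile is an equilibrium, they have no extra links.
2. Player $x$, who is still needy, moves her extra link to $y$. Now $x'$ is needy.
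3. Player $x'$ links to $y$. Now $x$ reaches $y$ through $x'$ and is not needy, yet she has an extra link.

The last profile is not an equilibrium, which is a contradiction. So a profile that is not an equilibrium can be reached from every profile in the finite set $\Sigma'$. Such profiles are therefore visited infinitely often with probability one. ∎

**Proof of Corollary 1.** If $\gamma<0$, Lemma 1 shows that a player's unique best response is to link to exactly those who do not link to her. After each player has revised once on her own, every pair is joined by exactly one sponsored link. This profile is a strict Nash equilibrium, so both processes converge. If $\gamma>0$, apply Propositions 4 and 5. ∎
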